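# Global pathwise solutions of the planar stochastic chemotaxis–fluid system with weak or no viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Liu proved global pathwise well-posedness for a stochastic chemotaxis–Navier–Stokes system on $\mathbb R^2$ with fluid dissipation $(-\Delta)^\alpha$, $\frac12\le\alpha\le1$, and a quadratic logistic source. We extend this to every $\alpha\in(0,1]$ and to the Euler equations, for data of arbitrary size. Subquadratic damping suffices throughout, and no source is needed when $\alpha>\frac12$. If $\|c_0\|_\infty<\sqrt2\,\pi$, neither a source nor viscosity is needed. The noise may depend on all three unknowns.

## 1. Introduction

We study, on $\mathbb R^2$,
$$
\begin{aligned}
&\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+g(n),\qquad g(n)=\kappa n-\mu n^\gamma,\\
&\partial_tc+u\cdot\nabla c=\Delta c-nc,\\
&du+[\Pi(u\cdot\nabla u)+Au]\,dt=\Pi(n\nabla\phi)\,dt+\sum_k\Pi f_k(t,n,c,u)\,dW^k,\qquad \nabla\cdot u=0 .
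\end{aligned}\tag{1.1}
$$
Here $\Pi$ is the Leray projection and $\nabla\phi\in L^\infty$. The $W^k$ are independent Brownian motions on a given stochastic basis satisfying the usual conditions.

The parameters are $\kappa\in\mathbb R$, $\mu,\nu>0$, $\gamma\in[1,2]$ and $\alpha\in[0,1]$. We set $A=\nu(-\Delta)^\alpha$ if $\alpha>0$, and $A=0$ if $\alpha=0$ (the Euler case). The source-free system is the case $\gamma=1$, $\kappa=\mu$.

### Previous results

**Full viscosity, no source.** Large-data well-posedness is due to Winkler [17] in bounded convex domains and to Zhang–Zheng [22] in the plane. Stochastic versions were proved by Zhai–Zhang [19] and Zhang–Liu [21]. Noise depending on $(c,u)$ is treated in [5].

**Fractional viscosity.** The deterministic model with logistic growth was studied by Nie–Zheng [13]. Zhang–Liu [20] proved global existence and pathwise uniqueness for $\alpha\in[\frac12,1]$, $g(n)=n-n^2$ and $f=f(t,u)$. They ask whether a subquadratic source suffices, and whether $f$ may depend on $n$ and $c$.

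**No viscosity, deterministic.** Without a source, Na [11] obtained global solutions for sufficiently small $\|c_0\|_\infty$. Hou [6] treated bounded domains with oxygen data at most $1/48$. For large data, Cobb [2] proved global well-posedness with the cubic source $n-n^3$, lowering the regularity required in earlier work cited there.

I know of no large-data well-posedness theorem for $\alpha<\frac12$ with at most quadratic damping, or for $\alpha<1$ without damping, even when $f=0$.

### The result

Write $\omega=\operatorname{curl}u$ and $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm. Sequences such as $f=(f_k)$ are measured pointwise in $\ell^2$. The initial data are deterministic and satisfy, for some $M>0$,
$$
0\le n_0\in L^1\cap L^2,\qquad c_0\in H^1,\quad 0\le c_0\le M,\qquad u_0\in H^1,\quad \nabla\cdot u_0=0. \tag{D}
$$

Put $\Gamma=1+\|n\|_1+\|\nabla\ln(1+n)\|_2+\|c\|_{H^1}$. We assume that $f$ is Borel on $[0,\infty)\times L^2\times H^1\times L^2$ and that, for nonnegative densities and divergence-free velocities,
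$$
\begin{gathered}
\|f(t,n,c,u)-f(t,n',c',u')\|_2\le L\big(\|n-n'\|_2+\|c-c'\|_{H^1}+\|u-u'\|_2\big),\\
\|f\|_2\le L(\Gamma+\|u\|_2),\qquad \|\operatorname{curl}f\|_2\le L(\Gamma+\|u\|_{H^1}).
\end{gathered}\tag{N}
$$
An example is a pointwise nonlinearity $f=F(n,c,u)$ with $F(0)=0$ and $(1+n)|\partial_nF|+|\partial_cF|+|\partial_uF|$ bounded.

The **dissipative range** consists of the cases $\alpha>\frac12$, and $\alpha=\frac12$ with $\gamma>\frac32$. There we assume nothing more. Outside it we make the following assumption, which involves no smallness.

**(V)**

- If $\alpha>0$: for some $r\in(1/\alpha,\infty)$ we have $\omega_0\in L^r$, and $G:=(|\operatorname{curl}f|-L|\omega|)_+$ satisfies $\|G\|_2+\|G\|_r\le L(\Gamma+\|u\|_2)$.
- If $\alpha=0$: $\omega_0\in L^\infty$, $n_0\in H^1$, $c_0\in H^2$, and $f_k=\lambda_ku+\tilde f_k(t,n,c,u)$, where $(\lambda_k)\in\ell^2$ and $\|\tilde f\|_{H^4}\le L(\Gamma+\|u\|_2)$.

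In the second case we set $r=\infty$. The bound on $\|G\|_2$ then also holds, after enlarging $L$. Linear multiplicative noise and additive noise in $H^4$ satisfy all these conditions on $f$.

Let
$$\mathcal X_T=\big(C([0,T];L^2)\cap L^2_tH^1\big)\times\big(C([0,T];H^1)\cap L^2_tH^2\big).$$
A *global pathwise solution* is an adapted process that satisfies (1.1), integrated in time, in $H^{-1}$, and such that almost surely, on every interval $[0,T]$,
$$
(n,c)\in\mathcal X_T,\quad 0\le n\in L^\infty_tL^1,\quad 0\le c\le M,\quad u\in C_tL^2\cap L^\infty_tH^1\cap L^2_tH^{1+\alpha}.
$$

**Theorem.** *Assume (D), (N) and, outside the dissipative range, (V). If*
$$
\max\Big\{\gamma,\frac32\Big\}+\max\Big\{\frac{2\alpha}{1+2\alpha},\frac{\pi^2}{M^2}\Big\}>2, \tag{$\star$}
$$
*then (1.1) has a unique global pathwise solution.*

Condition $(\star)$ says that at least one of the following holds:
$$
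\text{(a) }\alpha>\tfrac12,\qquad \text{(b) }\gamma>\tfrac{2+2\alpha}{1+2\alpha},\qquad \text{(c) }M<\sqrt2\,\pi,\qquad \text{(d) }\gamma>2-\tfrac{\pi^2}{M^2}.
$$
In particular, it always holds for $\gamma=2$.

### What is new

| Setting | Previously | Here |
|---|---|---|
| $\frac12<\alpha<1$, large data | $\gamma=2$ | any $\gamma\in[1,2]$, or no source |
| $\alpha=\frac12$, large data | $\gamma=2$ | $\gamma>\frac32$ |
| $0<\alpha<\frac12$, large data | no result known to me for $\gamma\le2$ | $\gamma>\frac{2+2\alpha}{1+2\alpha}$ |
| Euler, large data | cubic source, no noise | $\gamma>2-\pi^2/M^2$, with noise |
| Euler, no source | $M$ sufficiently small, no noise | $M<\sqrt2\,\pi$, with noise |

The theorem contains the existence and uniqueness assertion of [20]. Of the noise hypotheses there, it uses only (H2) for $s=0,1$. It drops (H3), strict positivity of the data, the moment condition on $n_0$, and the conditions $\nabla\sqrt{c_0}\in L^2$, $c_0\in L^1$ and $\nabla u_0\in L^{4/3}$. It answers the two questions of [20] mentioned above, within the ranges $(\star)$ and (N).

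The theorem does not cover the source-free system with $\alpha\le\frac12$ and $\|c_0\|_\infty\ge\sqrt2\pi$, and I do not claim that $(\star)$ is sharp. For the cubic source, [2] allows rougher $n_0,c_0$ than our Euler case does.

### Method and credits

The key estimate concerns the functional $\int[(1+n)^p\cos^{1-p}(\theta c)-1]$ with $p<1$. It is independent of the velocity, and for small $p$ it holds for every $M$. We combine it with estimates for the vorticity and its source below $L^2$.

Weighted functionals with $p>1$, which require $c$ to be small, go back to Tao [16]; see also [1]. The same cosine weight, with $p>1$, appears in [15]. Concave powers were used for another chemotaxis model in [8]. Our entropy is a shifted form of the one in [3, 17], and a shift of $c$ also appears in [15]. The norm $\|\omega\|_{4/3}$ is used in [20]. We also use Nash's smoothing argument [12], Lenglart's stopping argument [10], the change of variables of Glatt-Holtz and Vicol [4], and Yudovich's uniqueness argument [18].

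### Conventions

Fix $T>0$. Constants $C$ may depend on $T$, the data, the parameters and the chosen exponents. They never depend on the drift $v$ or on the regularization parameter $\varepsilon$. A family of random variables is *tight* if it is bounded in probability, uniformly in $\varepsilon$.

The notation $dY\le F\,dt+d\mathcal M$ means that $Y$ is an Itô process with drift at most $F$ and local martingale part $\mathcal M$. We use the linear variational theory and Itô's formula for squared norms [14], together with two further facts.

**Itô's formula** (see [7]). Let $w\in C_tL^2\cap L^2_tH^1$ satisfy $dw=F\,dt+\sum_k\Sigma_k\,dW^k$, with $F\in L^2_tH^{-1}$ and $\Sigma\in L^2_tL^2$. If $\Phi\in C^2$, $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ is bounded, then
$$
d\!\int\Phi(w)=\Big[\langle F,\Phi'(w)\rangle+\tfrac12\int\Phi''(w)|\Sigma|^2\Big]dt+d\mathcal M. \tag{1.2}
$$

**Gronwall in probability.** If $Y,a\ge0$ and $Y(0)\le C$, then
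$$
dY\le a(1+Y)\,dt+d\mathcal M\ \text{ and }\ \int_0^Ta\ \text{ tight}\quad\Longrightarrow\quad \sup_{[0,T]}Y\ \text{ tight}. \tag{1.3}
$$
Indeed, $(1+Y)\exp(-\int_0^ta)$ is a nonnegative supermartingale.

## 2. Chemotaxis with a prescribed drift

For a divergence-free field $v$, consider the deterministic system
$$
\partial_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+g(n),\qquad \partial_tc+v\cdot\nabla c=\Delta c-nc \tag{2.1}
$$
with data $(n_0,c_0)$.

**Lemma 1.** *Let $(n_i,c_i)\in\mathcal X_T$, $i=1,2$, solve (2.1) with drifts $v_i\in L^\infty_tH^1$, and suppose $n_i\ge0$ and $0\le c_i\le M$. Denote differences by bars, and set*
$$\mathcal W=\|\bar n\|_{H^{-1}}^2+\|\bar c\|_2^2,\qquad b=1+\sum_i(\|n_i\|_4+\|\nabla c_i\|_4+\|v_i\|_4).$$
*Then $b\in L^4(0,T)$ and*
$$
\mathcal W'+\|\bar n\|_2^2+\|\bar c\|_{H^1}^2\le Cb^4\mathcal W+C\|\bar v\|_2^2. \tag{2.2}
$$

*Proof.* Let $w=(1-\Delta)^{-1}\bar n$. Ladyzhenskaya's inequality gives $b\in L^4$ and
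$$\|w\|_2+\|w\|_{W^{1,4}}\le C\|\bar n\|_{H^{-1}}^{1/2}\|\bar n\|_2^{1/2}.$$
Also $|g(n_1)-g(n_2)|\le C(1+n_1+n_2)|\bar n|$. Testing with $w$ yields
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\bar n\|_{H^{-1}}^2+\|\bar n\|_2^2-\|\bar n\|_{H^{-1}}^2
&=\int(\bar vn_1+v_2\bar n+\bar n\nabla c_1+n_2\nabla\bar c)\cdot\nabla w+\int(g(n_1)-g(n_2))w\\
&\le Cb\,(\|\bar v\|_2+\|\bar n\|_2+\|\nabla\bar c\|_2)\|\bar n\|_{H^{-1}}^{1/2}\|\bar n\|_2^{1/2}.
\end{aligned}
$$
Testing the second equation with $\bar c$ yields
$$\tfrac12\tfrac d{dt}\|\bar c\|_2^2+\|\nabla\bar c\|_2^2\le M\|\bar v\|_2\|\nabla\bar c\|_2+M\|\bar n\|_2\|\bar c\|_2.$$
Add the two and apply Young's inequality. ∎

Throughout the paper we write
$$N=1+n,\qquad j_p=\int N^{p-2}|\nabla n|^2 .$$

**Proposition 2.** *Let $v\in L^\infty_tH^2$. Then (2.1) has a unique solution in $\mathcal X_T$ with $n\ge0$ and $0\le c\le M$. The following estimates hold with constants independent of $v$.*

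*(i) For $0<p\le1$,*
$$
\sup_t(\|n\|_1+\|c\|_2)+\iint(n^\gamma+|\nabla c|^2)\le C,\qquad \int_{\{n>1\}}N^{1+p}\le C(1+j_p). \tag{2.3}
$$
*In particular, $\|n\|_2^2\le C_*(1+j_1)$ for a constant $C_*$.*

*(ii) For $0<p<1$,*
$$
\int_0^Tj_p\le C+C\iint n^p|\nabla c|^2,\qquad\text{and}\qquad \int_0^Tj_p\le C\quad\text{if }p<\pi^2/M^2. \tag{2.4}
$$
*In particular,*
$$
\int_0^T\big(\Gamma^2+\|\mathbf 1_{n\le1}\nabla n\|_2^2\big)\le C. \tag{2.5}
$$

*(iii) There are nonnegative functionals $\mathcal E,D$ of $(n,c)$ with*
$$\mathcal E(0)\le C,\qquad \|\nabla c\|_2^2\le C\mathcal E,\qquad j_1+\|\nabla^2c\|_2^2+\|\nabla c\|_4^4\le CD,$$
*such that, for each $\ell\in(2,\infty)$,*
$$
\mathcal E'+\tfrac12D\le C(1+\mathcal E)+C\min\big\{\|\nabla v\|_2^2,\ \|v\|_4^4,\ \|v\|_\ell^{2\ell/(\ell-2)}\mathcal E\big\}. \tag{2.6}
$$

*(iv) With $X=1+\sup_t\mathcal E+\int_0^TD$, we have $\|(n,c)\|_{\mathcal X_T}\le Ce^{CX}$.*

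*Proof.* **Local existence.** Extend $g$ as an odd function. For $\tau\le1$, the space $\mathcal X_\tau$ embeds, uniformly in $\tau$, into
$$\mathcal Y_\tau=L^4(0,\tau;L^2\cap L^4)\times L^4(0,\tau;H^1\cap W^{1,4}).$$
The Duhamel operator of the heat equation maps $L^2_tH^{-1}\times L^2_tL^2$ boundedly into $\mathcal X_\tau$. On the ball of radius $R$ in $\mathcal Y_\tau$, the map
$$(n,c)\mapsto\big(-\nabla\cdot(nv+n\nabla c)+g(n),\ -v\cdot\nabla c-nc\big)\in L^2_tH^{-1}\times L^2_tL^2$$
has Lipschitz constant at most $C_v(\tau^{1/4}+R)$. The $\mathcal Y_\tau$ norm of the free heat evolution tends to zero with $\tau$. Choosing $R$ and then $\tau$ small, the contraction principle gives a local solution.

Testing with $n$ and using Ladyzhenskaya's inequality gives
$$
\tfrac d{dt}\|n\|_2^2+\|\nabla n\|_2^2\le C(1+\|\nabla c\|_4^4)\|n\|_2^2. \tag{2.7}
$$
The same inequality holds for the negative part $n_-$, so $n\ge0$. Testing with $c_-$ and $(c-M)_+$ then gives $0\le c\le M$. Uniqueness follows from Lemma 1. We now prove the estimates on the interval of existence.

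**(i)** Test the first equation with $\eta_R=\exp(-\sqrt{1+|x|^2}/R)$, $R\ge1$, for which $|\nabla\eta_R|+|\Delta\eta_R|\le C\eta_R/R$. Since $v$ is bounded and $n\nabla c\in L^1$, Gronwall's lemma and the limit $R\to\infty$ give $n\in L^\infty_tL^1$ and
$$\tfrac d{dt}\int n=\int g(n).$$
Together with the $L^2$ identity for $c$, this proves the first bound in (2.3). In particular, $|\{n>1\}|\le C$.

For the second bound, apply the Sobolev inequality $\|F\|_2\le C\|\nabla F\|_1$ to $F=(N^{(1+p)/2}-2^{(1+p)/2})_+$. By Cauchy–Schwarz,
$$\|\nabla F\|_1^2\le j_p\int_{\{n>1\}}N\le Cj_p.$$

**(ii)** Let $0\le\theta<\pi/(2M)$ and put
$$\varphi(c)=\cos^{1-p}(\theta c),\qquad w(c)=\theta\tan(\theta c),\qquad \chi=n/N\in[0,1).$$
Then $\varphi$ is bounded below by a positive constant on $[0,M]$, and
$$\varphi'=-(1-p)w\varphi\le0,\qquad w'-w^2=\theta^2.$$

The chain rule applies to $F=N^p\varphi(c)-1-pn$ by mollification in time, since $F_n\in L^2_tH^1$ and $F_c\in L^2_tL^2$. The transport terms integrate to zero. Adding $p$ times the mass identity gives
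$$
\tfrac d{dt}\int(N^p\varphi-1)=(1-p)\int N^p\varphi\,\mathcal Q+p\int N^{p-1}\varphi\,g(n)-\int N^p\varphi'\,nc,
$$
where
$$
\begin{aligned}
\mathcal Q&=p\frac{|\nabla n|^2}{N^2}+p(2w-\chi)\frac{\nabla n\cdot\nabla c}N+\big(w'-(1-p)w^2-p\chi w\big)|\nabla c|^2\\
&=p\Big|\frac{\nabla n}N+\Big(w-\frac\chi2\Big)\nabla c\Big|^2+\Big(\theta^2-\frac{p\chi^2}4\Big)|\nabla c|^2 .
\end{aligned}
$$
We have $|N^p\varphi-1|\le C(n+c^2)$, $|g(n)|\le C(n+n^\gamma)$ and $-\varphi'nc\ge0$. Hence (i) gives
$$\iint N^p\varphi\,\mathcal Q\le C.$$

Taking $\theta=0$ and using $N^p\le1+n^p$ gives the first bound in (2.4). If $p<\pi^2/M^2$, we can choose $\theta^2>p/4$. Then $|\nabla n|^2/N^2+|\nabla c|^2\le C\mathcal Q$, which gives the second bound. Such a $p$ exists for every $M$, so (2.5) follows.

**(iii)** Let $\delta=1/(36C_*)$ and $h=\sqrt{c+\delta}$. Define
$$P=\frac{\nabla h\otimes\nabla h}h,\qquad Q=\|\nabla^2h-P\|_2^2,\qquad \mathcal E=\int(N\ln N-n)+2\|\nabla h\|_2^2,\qquad D=j_1+Q.$$
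Since $0\le N\ln N-n\le n^2/2$, we have $\mathcal E(0)\le C$ and $\|\nabla c\|_2^2\le C\mathcal E$.

Note that $\operatorname{tr}P=|P|$. The field $|\nabla h|^2\nabla h/h$ lies in $W^{1,1}$ for almost every $t$. Integrating its divergence gives
$$
\int\big(|P|\Delta h+2\nabla^2h:P-|P|^2\big)=0.
$$
This has two consequences. First, $Q=\int\Delta h\,(\Delta h+|P|)$. Second, writing $\nabla^2h=(\nabla^2h-P)+P$ gives $2\|P\|_2^2\le(2+\sqrt2)\|P\|_2Q^{1/2}$. Thus
$$\|P\|_2\le2Q^{1/2},\qquad \|\nabla^2h\|_2\le3Q^{1/2},\qquad \|\nabla h\|_4^4+\|\nabla c\|_4^4+\|\nabla^2c\|_2^2\le CQ.$$

The equation for $h$ is
$$\partial_th+v\cdot\nabla h=\Delta h+|P|-\frac{nh}2+\frac{\delta n}{2h}.$$
Test it with $-4\Delta h$, test the equation for $n$ with $\ln N$, and add. With $\mathcal T=\int(v\cdot\nabla h)\Delta h$, we obtain
$$
\mathcal E'+j_1+4Q+2\int n|\nabla h|^2=-\int\frac{\nabla n\cdot\nabla c}N-2\delta\int\frac nh\Delta h+\int g(n)\ln N+4\mathcal T.
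$$
The first term on the right is at most $\frac14j_1+C\mathcal E$. The second is at most
$$6\sqrt\delta\,\|n\|_2Q^{1/2}\le Q+9\delta\|n\|_2^2\le Q+\tfrac14(1+j_1).$$
The third is at most $C(1+\mathcal E)$. Therefore
$$\mathcal E'+\tfrac12j_1+3Q\le C(1+\mathcal E)+4\mathcal T.$$

Integration by parts gives $\mathcal T=-\int\nabla v:(\nabla h\otimes\nabla h)$, so $|\mathcal T|\le C\|\nabla v\|_2Q^{1/2}$. Applying the Hölder and Gagliardo–Nirenberg inequalities to the original expression gives
$$
|\mathcal T|\le C\|v\|_4Q^{3/4},\qquad |\mathcal T|\le C\|v\|_\ell\|\nabla h\|_2^{1-2/\ell}Q^{1/2+1/\ell}.
$$
Young's inequality now proves (2.6).

**(iv) and continuation.** Part (iv) follows from (iii) and (2.7). By (2.6), $X\le C(1+\|\nabla v\|_{L^2_{t,x}}^2)$. Thus the $\mathcal X$ norm stays bounded up to the maximal time, and so does the norm of $(\partial_tn,\partial_tc)$ in $L^2_tH^{-1}\times L^2_tL^2$. The solution therefore has a limit in $L^2\times H^1$ at that time, and it extends to $[0,T]$. ∎

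## 3. The approximate problem

For $0<\varepsilon\le\frac12$, put
$$J=e^{\varepsilon\Delta},\qquad v=V(u)=\frac{J^2u}{1+\varepsilon\|u\|_2}.$$
Write $v^\perp=(-v_2,v_1)$. We couple (2.1) with
$$
du+[\Pi(\omega v^\perp)+Au-\varepsilon\Delta u]\,dt=\Pi(n\nabla\phi)\,dt+\sum_k\Pi f_k(t,n,c,u)\,dW^k,\qquad u(0)=u_0. \tag{3.1}
$$

**Lemma 3.** *This system has an adapted solution with $u\in L^2(\Omega;C_tH^1\cap L^2_tH^2)$. Moreover, $X\le C_\varepsilon$ almost surely, for a deterministic constant $C_\varepsilon$.*

*Proof.* The map $V:L^2\to H^3$ is bounded and Lipschitz. The map $u\mapsto\omega V(u)^\perp$ is globally Lipschitz from $L^2$ to $H^{-1}$, because it is a bounded quadratic map divided by $1+\varepsilon\|u\|_2$. It also satisfies $\|\omega V(u)^\perp\|_2\le C_\varepsilon\|u\|_{H^1}$.

Let $\tilde u\in L^2(\Omega;C_tL^2)$ be adapted and divergence-free. Solve (2.1) with $v=V(\tilde u)$. By Proposition 2, $X+\|(n,c)\|_{\mathcal X_T}\le C_\varepsilon$. By Lemma 1, $(n,c)(t)\in H^{-1}\times L^2$ depends continuously on $\tilde u|_{[0,t]}$, so $(n,c)$ is adapted. For two inputs, Lemma 1 also gives
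$$\int_0^t\big(\|\bar n\|_2^2+\|\bar c\|_{H^1}^2\big)\le C_\varepsilon\int_0^t\|\tilde u_1-\tilde u_2\|_2^2.$$

Now solve the linear equation obtained from (3.1) by evaluating the convection, buoyancy and noise terms at $(n,c,\tilde u)$. The linear energy estimates, (N) and (2.5) give
$$
\mathbb E\sup_{[0,t]}\|u_1-u_2\|_2^2\le C_\varepsilon\int_0^t\mathbb E\|\tilde u_1-\tilde u_2\|_2^2,
$$
$$
\mathbb E\sup_{[0,t]}\|u\|_{H^1}^2+\mathbb E\int_0^t\|u\|_{H^2}^2\le C_\varepsilon\Big(1+\int_0^t\mathbb E\|\tilde u\|_{H^1}^2\Big).
$$
By the first estimate, the Picard iterates starting from $u_0$ converge to a fixed point. By the second, they are bounded in $L^2(\Omega;L^2_tH^1)$. So the fixed point lies in that space, and the linear theory gives it the stated regularity. ∎

In Sections 3–5, $(n,c,u)$ denotes this solution. The $L^p$ and Sobolev norms of $v$ are bounded by those of $u$. Since $v^\perp\cdot J^2u=0$,
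$$
d\|Ju\|_2^2\le C\big(\|n\|_2\|Ju\|_2+\Gamma^2+\|u\|_2^2\big)dt+d\mathcal M. \tag{3.2}
$$
The vorticity satisfies
$$
d\omega+[v\cdot\nabla\omega+A\omega-\varepsilon\Delta\omega]\,dt=S\,dt+\sum_k\operatorname{curl}f_k\,dW^k,\qquad S=\nabla^\perp n\cdot\nabla\phi. \tag{3.3}
$$

To recover $u$, use the identity $u=e^{(1-\varepsilon)\Delta}Ju-\int_0^1\nabla^\perp e^{t\Delta}\omega\,dt$. The last operator has a kernel bounded by $C|x|^{-1}e^{-|x|^2/4}$. Hence, for any splitting $\omega=\omega'+\omega''$, the Young and Hardy–Littlewood–Sobolev inequalities give
$$
\|u\|_\ell\le C\big(\|Ju\|_2+\|\omega'\|_2+\|\omega''\|_b\big),\qquad 1<b\le2\le\ell<\infty,\quad \tfrac1b-\tfrac1\ell\le\tfrac12. \tag{3.4}
$$
The same identity gives $\|u\|_\infty\le C(\|u\|_2+\|\omega\|_\infty)$.

Let $U(t,\tau)$ be the pathwise evolution operator of $\partial_t+v\cdot\nabla+A-\varepsilon\Delta$. Since $v$ is bounded and divergence-free, $U(t,\tau)$ does not increase any $L^b$ norm, $1\le b\le\infty$.

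## 4. The main estimate

**Proposition 4.** *Under the hypotheses of the theorem, $X$ is tight.*

The proof has three cases, one for each term in the minimum in (2.6).

### 4.1 The dissipative range

Let $w(t)=U(t,\tau)w_0$. The energy identity and the Nash inequality $\|w\|_2^{1+\alpha}\le C\|w\|_1^\alpha\|w\|_{\dot H^\alpha}$ give
$$\tfrac d{dt}\|w\|_2^2\le-C^{-1}\|w_0\|_1^{-2\alpha}\|w\|_2^{2+2\alpha}.$$
Integrating, and interpolating with the $L^2$ bound, we get
$$\|U(t,\tau)\|_{L^b\to L^2}\le C(t-\tau)^{-\frac1\alpha(\frac1b-\frac12)},\qquad 1\le b\le2,$$
uniformly in $v$ and $\varepsilon$.

Split $\omega=\omega^\flat+\omega^\sharp$, where $\omega^\flat(t)=\int_0^tU(t,\tau)S(\tau)\,d\tau$. Both parts are adapted. For $q\ge1$ and $\frac1b=\frac12+\frac1{2q}$, Hölder's inequality gives $\|\mathbf 1_{n>1}S\|_b\le C\|n\|_q^{1/2}D^{1/2}$. Using (2.5) on $\{n\le1\}$, we find
$$
\|\omega^\flat(t)\|_2\le C+C\int_0^t(t-\tau)^{-\frac1{2\alpha q}}\|n\|_q^{1/2}D^{1/2}\,d\tau. \tag{4.1}
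$$

For $\rho\ge1$, write $[F]=\mathbb E\int_0^Te^{-2\rho t}F\,dt$ and $k_\rho(t)=e^{-\rho t}t^{-1/(2\alpha q)}$. Constants below are independent of $\rho$ until $\rho$ is fixed. Multiply (4.1) by $e^{-\rho t}$ and estimate its $L^2(0,T)$ norm by Young's convolution inequality, as follows.

- If $\alpha>\frac12$, take $q=1$. Then $\|n\|_1\le C$, and $\|k_\rho\|_{L^1}\to0$ as $\rho\to\infty$.
- If $\alpha=\frac12$ and $\gamma>\frac32$, take $q=\gamma$. By (2.3), $\|n\|_\gamma^{1/2}$ is bounded in $L^{2\gamma}(0,T)$, so we need $k_\rho\in L^a$ with $\frac1a=1-\frac1{2\gamma}$. Since $\frac1\gamma<\frac1a$, we have $\|k_\rho\|_{L^a}\to0$.

In both cases,
$$[\|\omega^\flat\|_2^2]\le C+o(1)[D],$$
where $o(1)\to0$ as $\rho\to\infty$, uniformly in $\varepsilon$.

Let $Z=\|Ju\|_2^2+\|\omega^\sharp\|_2^2$. By (3.4), $\|u\|_{H^1}^2\le C(Z+\|\omega^\flat\|_2^2)$. The process $\omega^\sharp$ solves (3.3) without the term $S$. Hence (3.2), (N) and $\|n\|_2^2\le C(1+D)$ give
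$$dZ\le C\big(Z+\|\omega^\flat\|_2^2+\Gamma^2+D\big)dt+d\mathcal M.$$
It follows that $(2\rho-C)[Z]\le C(1+[\|\omega^\flat\|_2^2]+[D])$. All these quantities are finite by Lemma 3. Thus, for large $\rho$,
$$[\|u\|_{H^1}^2]\le C+o(1)[D].$$

On the other hand, (2.6) gives $[D]\le C+C[\|u\|_{H^1}^2]$ for large $\rho$. Fixing $\rho$ large enough, we obtain $\mathbb E\int_0^T\|u\|_{H^1}^2\le C$. Then $\mathbb EX\le C$ by (2.6).

### 4.2 A vorticity estimate below $L^2$

For the rest of this section we are outside the dissipative range, so (V) holds and $\alpha\le\frac12$. A prime on an exponent denotes its Hölder conjugate.

**Lemma 5.** *Let $B(t)=1+\|\mathbf 1_{n>1}\nabla n\|_{L^\sigma((0,t)\times\mathbb R^2)}$. Then*
$$\mathbb E\|u\|_{\mathcal Z}^{1/2}\le C\,\mathbb E\,B(T)^{1/2}$$
*in each of the following cases:*

1. *$1<\sigma<2$ and $\mathcal Z=L^\infty_tL^{2\sigma/(2-\sigma)}$;*
2. *$0<\alpha<\frac12$, $\ \frac1\sigma=\frac14+\frac{1+2\alpha}{2+2\alpha}$ and $\mathcal Z=L^4_tL^4$.*

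*Proof.* Put $(s,\beta)=(\sigma,0)$ in case 1 and $(s,\beta)=(\frac4{3+\alpha},\alpha)$ in case 2. In both cases $1<s<2$ and $\sigma'=(1+\beta)s'$. Define
$$\Phi(x)=(1+x^2)^{s/2}-1,\qquad \Psi(x)=\int_0^x\sqrt{\Phi''}.$$
Since $\Phi''\asymp(1+x^2)^{s/2-1}$, the function $\Phi''$ is bounded and
$$
\Phi\asymp\Psi^2\asymp\min(x^2,|x|^s),\qquad x^2\Phi''+|\Phi'|^2+|\Phi'|^{s'}\le C\Phi. \tag{4.2}
$$
By Cauchy–Schwarz, $(\Phi'(x)-\Phi'(y))(x-y)\ge(\Psi(x)-\Psi(y))^2$. For $\alpha>0$, the difference-quotient formula for the quadratic form of $(-\Delta)^\alpha$ therefore gives
$$\langle Aw,\Phi'(w)\rangle\ge\nu\|\Psi(w)\|_{\dot H^\alpha}^2.$$

Fix a level $K\ge1$. Constants below do not depend on $K$. Set $w=\omega/K$ and
$$
y(t)=K^{-2}\|Ju\|_2^2+\int\Phi(w)+\nu\int_0^t\|\Psi(w)\|_{\dot H^\alpha}^2,
$$
omitting the last term in case 1. Then $y(0)\le CK^{-2}$. By (V) and (4.2),
$$K^{-2}\int\Phi''(w)|\operatorname{curl}f|^2\le Cy+CK^{-2}(\Gamma^2+\|u\|_2^2).$$
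Hence (1.2), (3.2) and (3.3) give
$$
dy\le C\Big[y+\frac{\Gamma^2+\|u\|_2^2}{K^2}+\frac{\|n\|_2\,y^{1/2}}K+\frac1K\int|\nabla n||\Phi'(w)|\Big]dt+d\mathcal M. \tag{4.3}
$$

Let $\tau=T\wedge\inf\{t:\ y(t)\ge1\text{ or }B(t)\ge K\}$. We estimate the terms of (4.3) up to time $\tau$.

*The velocity.* Splitting $w$ at $|w|=1$ and using (3.4) with $b=s$ and $\ell=2$ gives
$$K^{-2}\|u\|_2^2\le C(y+y^{2/s})\le Cy.$$

*The density.* The Sobolev inequality for $(n-1)_+$ gives $\|n\|_2\le C+C\|\mathbf 1_{n>1}\nabla n\|_1$. Since $|\{n>1\}|\le C$, we get $\int_0^t\|n\|_2\le CB(t)$.

*The last term.* The set $\{n\le1\}$ contributes at most $C/K$ after integration in time, by (2.5) and (4.2). For the set $\{n>1\}$, note that
$$\int_0^t\!\!\int|\Phi'(w)|^{\sigma'}\le C\int_0^t\!\!\int|\Psi(w)|^{2+2\beta}\le C.$$
In case 1 the last bound is immediate from $y\le1$. In case 2 it follows from $y\le1$ and the inequality $\|\Psi\|_{2+2\alpha}^{2+2\alpha}\le C\|\Psi\|_2^{2\alpha}\|\Psi\|_{\dot H^\alpha}^2$. By Hölder's inequality, $\{n>1\}$ contributes at most $CB(t)/K$.

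Altogether,
$$y(t)\le \frac{CB(t)}K+C\int_0^ty+\mathcal M_t\qquad(t\le\tau).$$
Since $B(\tau)\le K$, taking expectations and applying Gronwall's lemma gives $\mathbb Ey(\tau)\le C\,\mathbb E\min\{1,B(T)/K\}$. Therefore
$$
\mathbb P\Big(\sup_{[0,T]}y\ge1\Big)\le\mathbb P(B(T)\ge K)+\mathbb Ey(\tau)\le C\,\mathbb E\min\{1,B(T)/K\}. \tag{4.4}
$$

We claim that $\|u\|_{\mathcal Z}\le C_1K$ on the event $\{\sup y<1\}$, with $C_1$ independent of $K$. In case 1 this is (3.4) with $b=s$. In case 2, (4.2) and the Gagliardo–Nirenberg inequality give
$$
\|w\mathbf 1_{|w|>1}\|_{4/3}^4\le C\|\Psi(w)\|_{2(3+\alpha)/3}^{2(3+\alpha)}\le C\|\Psi(w)\|_2^{4+2\alpha}\|\Psi(w)\|_{\dot H^\alpha}^2.
$$
The time integral of the right side is at most $C$, and (3.4) with $b=\frac43$, $\ell=4$ proves the claim.

Thus $\mathbb P(\|u\|_{\mathcal Z}>C_1K)$ is bounded by the right side of (4.4) for all $K\ge1$. Integrate against $K^{-1/2}dK$ and use $\int_0^\infty K^{-1/2}\min\{1,B/K\}\,dK=4B^{1/2}$. ∎

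To estimate $B$, we use Hölder's inequality on $\{n>1\}$, a set of bounded measure:
$$
B(T)\le1+C\Big(\int_0^Tj_p\Big)^{1/2}\|\mathbf 1_{n>1}N\|_{L^q_{t,x}}^{1-p/2}\qquad\text{if }\ \frac1\sigma\ge\frac12+\frac{2-p}{2q}. \tag{4.5}
$$

### 4.3 Cases (c) and (d)

Choose $p$ with
$$2-\max\{\gamma,\tfrac32\}<p<\min\{1,\pi^2/M^2\},$$
and put $q=\max\{\gamma,1+p\}$. Either $\gamma>2-p$ or $p>\frac12$, so $q>2-p$. Hence $\frac1\sigma=\frac12+\frac{2-p}{2q}$ defines an exponent $\sigma\in(1,2)$.

By (2.3), (2.4) and (4.5), $B(T)\le C$. By case 1 of Lemma 5, $\|u\|_{L^\infty_tL^\ell}$ is tight for $\ell=\frac{2\sigma}{2-\sigma}>2$. The third bound in (2.6) gives
$$X\le C\exp\big(C\|u\|_{L^\infty_tL^\ell}^{2\ell/(\ell-2)}\big),$$
so $X$ is tight.

### 4.4 Case (b)

Since $\gamma\le2$ and we are outside the dissipative range, $0<\alpha<\frac12$. Let $\sigma$ be as in case 2 of Lemma 5. Condition (b) says that $\frac1\sigma>\frac14+\frac1\gamma$. So we can choose $p\in(0,\gamma/2)$, close to $\gamma/2$, with $\frac1\sigma\ge\frac12+\frac{2-p}{2\gamma}$.

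By Hölder's inequality and (2.3),
$$
\iint n^p|\nabla c|^2\le\Big(\iint n^\gamma\Big)^{p/\gamma}\Big(\iint|\nabla c|^4\Big)^{p/\gamma}\Big(\iint|\nabla c|^2\Big)^{1-2p/\gamma}\le CX^{p/\gamma}.
$$
Now (2.4), (4.5) with $q=\gamma$, and the second bound in (2.6) give
$$B(T)\le CX^{p/(2\gamma)}\le C\big(1+\|u\|_{L^4_{t,x}}\big)^{2p/\gamma}.$$

Let $\xi=\mathbb E(1+\|u\|_{L^4_{t,x}})^{1/2}$. It is finite by Lemma 5 and the bound $X\le C_\varepsilon$. Lemma 5 and Jensen's inequality give $\xi\le C\xi^{2p/\gamma}$. Since $2p/\gamma<1$, we have $\xi\le C$. Hence $X\le C(1+\|u\|_{L^4_{t,x}}^4)$ is tight. This completes the proof of Proposition 4. ∎

## 5. Further bounds

**Lemma 6.** *The norms $\|(n,c)\|_{\mathcal X_T}$, $\|u\|_{L^\infty_tH^1}$ and $\|u\|_{L^2_tH^{1+\alpha}}$ are tight. Outside the dissipative range, so is $\|\omega\|_{L^\infty_tL^r}$.*

*Proof.* **Step 1: energy norms.** The first norm is tight by Propositions 2(iv) and 4. For
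$$Y=\|Ju\|_2^2+\|\omega\|_2^2+2\int_0^t\langle A\omega,\omega\rangle,$$
(3.2)–(3.4) and (N) give $dY\le C(Y+\|n\|_{H^1}^2+\Gamma^2)dt+d\mathcal M$. By (1.3), the two norms of $u$ are tight. From now on we are outside the dissipative range.

**Step 2: $\nabla n$ is tight in $L^1_tL^r$.** We have
$$\partial_tn-\Delta n=F:=-(v+\nabla c)\cdot\nabla n-n\Delta c+g(n),\qquad |g(n)|\le C(n+n^2).$$
The norms of $v$, $\nabla c$ and $n$ in $L^2_tH^1$ are tight, and $H^1\subset L^q$ for $2\le q<\infty$. So $\|F\|_{L^1_tL^b}$ is tight for each $b\in(1,2)$. Recall that
$$
\|\nabla e^{t\Delta}\|_{L^b\to L^q}\le Ct^{-\frac12-\frac1b+\frac1q}\qquad(b\le q). \tag{5.1}
$$
Given $q\in[2,\infty)$, choose $b<2$ with $\frac1b<\frac12+\frac1q$. Duhamel's formula shows that $\|\nabla n\|_{L^1_tL^q}$ is tight.

If $\alpha=0$ we also need $q=\infty$, and we may use $n_0\in H^1$ and $c_0\in H^2$. The function $\partial_tc-\Delta c=-v\cdot\nabla c-nc$ has tight $L^3_{t,x}$ norm. This follows from the bounds on $v$ in $L^\infty_tL^{12}$, on $\nabla c$ in $L^4_{t,x}$ and on $n$ in $L^3_{t,x}$.

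By maximal regularity for the heat equation [9], $\|\Delta c\|_{L^3_{t,x}}$ is tight. By (5.1), $\|\nabla c\|_{L^\infty_tL^5}$ is tight, since $t^{-19/30}\in L^{3/2}(0,T)$. Now
$$\tfrac15+\tfrac{13}{60}=\tfrac1{12}+\tfrac13=\tfrac5{12}.$$
So the bounds on $\nabla n$ in $L^1_tL^{60/13}$ and on $n$ in $L^2_t(L^2\cap L^{12})$ show that $\|F\|_{L^1_tL^{12/5}}$ is tight. A final use of (5.1) shows that $\|\nabla n\|_{L^1_tL^\infty}$ is tight.

**Step 3: the vorticity when $\alpha>0$.** Here $2<r<\infty$. For $m\in\mathbb N$, define $\Phi_m$ by $\Phi_m''(x)=\min(|x|,m)^{r-2}$ and $\Phi_m(0)=\Phi_m'(0)=0$. Uniformly in $m$, we have $\Phi_m\asymp x^2\Phi_m''$, and therefore
$$|\Phi_m'|\le C\Phi_m^{1-1/r},\qquad \Phi_m''\le C\Phi_m^{1-2/r}.$$
Apply (1.2) to $Y_m=\int\Phi_m(\omega)$. The dissipative terms have a favorable sign by convexity. Using (V) and Hölder's inequality,
$$dY_m\le C\big(1+\|\nabla n\|_r+\|G\|_r^2\big)(1+Y_m)\,dt+d\mathcal M.$$
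By (1.3), $\sup_tY_m$ is tight uniformly in $m$. Let $m\to\infty$ and use monotone convergence.

**Step 4: the vorticity when $\alpha=0$.** Let $z$ solve the linear equation
$$dz=\varepsilon\Delta z\,dt+\sum_k(\lambda_kz+\operatorname{curl}\tilde f_k)\,dW^k,\qquad z(0)=0.$$
Then $d\|z\|_{H^3}^2\le C(\|z\|_{H^3}^2+\Gamma^2+\|u\|_2^2)dt+d\mathcal M$, so $\sup_t\|z\|_{H^3}$ is tight.

Put $\Theta=\exp(\sum_k\lambda_kW^k-\frac t2\sum_k\lambda_k^2)$. By Itô's formula, $\zeta=(\omega-z)/\Theta$ solves, pathwise,
$$\partial_t\zeta+v\cdot\nabla\zeta-\varepsilon\Delta\zeta=\Theta^{-1}(S-v\cdot\nabla z).$$
Hence
$$\|\zeta(t)\|_\infty\le\|\omega_0\|_\infty+C\int_0^t\Theta^{-1}\big(\|\nabla n\|_\infty+\|v\|_\infty\|z\|_{H^3}\big).$$
The right side is finite for fixed $\varepsilon$. Insert $\|v\|_\infty\le C(\|u\|_2+\Theta\|\zeta\|_\infty+\|z\|_{H^3})$ and apply Gronwall's lemma. This shows that $\sup_t\|\zeta\|_\infty$, and hence $\sup_t\|\omega\|_\infty$, is tight. ∎

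## 6. Proof of the theorem

Since $\Pi(u\cdot\nabla u)=\Pi(\omega u^\perp)$, equation (3.1) is the fluid equation of (1.1) with the extra force
$$e=\varepsilon\Delta u+\Pi\big(\omega(u-v)^\perp\big).$$
The embeddings $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1}$ show that
$$
\|u-v\|_{H^{1/2}}+\|e\|_{H^{-1}}\le C_R\,\varepsilon^{1/4}\qquad\text{whenever }\|u\|_{H^1}\le R. \tag{6.1}
$$

Let $(n_1,c_1,u_1)$ be the approximation with parameter $\varepsilon$. Let $(n_2,c_2,u_2)$ be either the approximation with a parameter $\varepsilon'\le\varepsilon$, or any pathwise solution of (1.1) on $[0,T]$ with the same data. In the latter case set $v_2=u_2$ and $e_2=0$. Bars denote differences.

Consider the first three norms of Lemma 6 for both triples and, outside the dissipative range, the norm $\|\omega_1\|_{L^\infty_tL^r}$. Let $\tau_R\le T$ be the first time at which one of these norms, taken over $[0,t]$, exceeds $R$. Then $\mathbb P(\tau_R<T)\to0$ as $R\to\infty$, uniformly in $\varepsilon$ and $\varepsilon'$.

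**The difference of the velocities.** On $[0,\tau_R]$, Itô's formula, (N) and (6.1) give
$$
d\|\bar u\|_2^2+2\langle A\bar u,\bar u\rangle dt\le\Big[2I+C\big(\|\bar u\|_2^2+\|\bar n\|_2^2+\|\bar c\|_{H^1}^2\big)+C_R\varepsilon^{1/4}\Big]dt+d\mathcal M, \tag{6.2}
$$
where $I=\int|\nabla u_1||\bar u|^2$. We estimate $I$ in three cases.

In the dissipative range, $\alpha\ge\frac12$, so
$$I\le\|\nabla u_1\|_4\|\bar u\|_4\|\bar u\|_2\le\langle A\bar u,\bar u\rangle+C(1+\|u_1\|_{H^{1+\alpha}}^2)\|\bar u\|_2^2.$$

Outside that range, if $\alpha>0$, then $1/r<\alpha$. The Calderón–Zygmund and Sobolev inequalities and interpolation give
$$I\le C\|\omega_1\|_r\|\bar u\|_{H^{1/r}}^2\le\langle A\bar u,\bar u\rangle+C_R\|\bar u\|_2^2.$$

If $\alpha=0$, then $\|\nabla u_1\|_q\le Cq\|\omega_1\|_q\le C_Rq$ for all $q\ge2$, with constants independent of $q$. Hence
$$I\le C_Rq\,\|\bar u\|_2^{2-4/q}\|\bar u\|_4^{4/q}\le C_Rq\,\|\bar u\|_2^{2-4/q}.$$
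Choosing $q=\ln(\mathrm e^2+\|\bar u\|_2^{-2})$ gives
$$I\le C_R\,\psi(\|\bar u\|_2^2),\qquad \psi(y)=y\ln(\mathrm e^2+1/y).$$
The function $\psi$ is increasing and concave, with $\psi(0)=0$ and $\int_0^1dy/\psi(y)=\infty$.

**Convergence in probability.** Add a large multiple $C_2$ of (2.2) to (6.2), using $\|\bar v\|_2\le\|\bar u\|_2+C_R\varepsilon^{1/4}$. The process
$$Y=\|\bar u\|_2^2+C_2\mathcal W+\int_0^t\big(\|\bar n\|_2^2+\|\bar c\|_{H^1}^2\big)$$
then satisfies $Y(0)=0$ and, on $[0,\tau_R]$,
$$dY\le\big[aY+C_R\psi(Y)+C_R\varepsilon^{1/4}\big]dt+d\mathcal M,\qquad a\ge0,\quad \int_0^{\tau_R}a\le C_R.$$

Put $\tilde Y=Y\exp(-\int_0^ta)$ and $y(t)=\mathbb E\tilde Y(t\wedge\tau_R)$. By concavity, $\vartheta\psi(Y)\le\psi(\vartheta Y)$ for $0\le\vartheta\le1$. Together with Jensen's inequality, this gives
$$
\mathbb E\tilde Y(\tau)\le C_R\varepsilon^{1/4}+C_R\int_0^t\psi(y)\qquad\text{for every stopping time }\tau\le t\wedge\tau_R. \tag{6.3}
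$$
Take $\tau=t\wedge\tau_R$. Osgood's lemma shows that $\sup_{[0,T]}y\to0$ as $\varepsilon\to0$, uniformly in $\varepsilon'$.

Next take $t=T$, and let $\tau$ be the first time that $\tilde Y$ reaches a given positive level, capped at $\tau_R$. Then (6.3) shows that $\sup_{[0,\tau_R]}Y\to0$ in probability. Letting $R\to\infty$, we conclude that
$$
\sup_{[0,T]}Y\to0\quad\text{in probability as }\varepsilon\to0,\ \text{uniformly in }\varepsilon'\le\varepsilon. \tag{6.4}
$$

**Existence.** By (6.4), the approximations are Cauchy in probability in
$$(C_tH^{-1}\cap L^2_tL^2)\times(C_tL^2\cap L^2_tH^1)\times C_tL^2.$$
They therefore converge to an adapted limit $(n,c,u)$, almost surely along a sequence. By Lemma 6 and Fatou's lemma, the sum of the norms in that lemma has an almost surely finite lower limit along this sequence. By lower semicontinuity, $(n,c,u)$ has the required integrability. The bounds $n\ge0$, $\|n\|_1\le C$ and $0\le c\le M$ also pass to the limit.

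By (6.1), the drifts converge to $u$ in $C_tL^2$ and the errors $e$ converge to zero in $L^\infty_tH^{-1}$, in probability. The products $nv$, $n\nabla c$, $cv$, $nc$ and $u\otimes u$, and the source $g(n)$, converge in $L^1_{\rm loc}$ in probability. The stochastic integrals converge in probability by the Lipschitz condition in (N). So the limit solves (1.1).

The first two equations now give $\partial_tn\in L^2_tH^{-1}$ and $\partial_tc\in L^2_tL^2$. Hence $(n,c)\in\mathcal X_T$.

**Uniqueness.** By (6.4), every pathwise solution on $[0,T]$ is the limit of the same approximations. Thus any two are indistinguishable. Since $T$ is arbitrary, the solutions on different intervals are consistent and define the unique global pathwise solution. ∎
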